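\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\K{\mathcal K}
\renewcommand\L{\mathcal L}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\Ga{\Gamma}
\newcommand\ts{\otimes}
\newcommand\rtm{\rtimes_{\max}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tp{\mathrm{top}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\title[Expanders modelled on groups]{$K$-theory for the maximal Roe algebra of expanders modelled on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

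\begin{document}
\begin{abstract}
Oyono-Oyono and Yu proved that the maximal coarse assembly map is an isomorphism for the box spaces of a group satisfying the strong Baum-Connes conjecture. We prove this for every family of finite graphs that is modelled at each scale on such a group, which may change with the scale. The result covers an expander to which the known embedding and fibration theorems do not apply, and whose usual coarse assembly map is not rationally injective. We also show that normality cannot be dropped from their theorem. For a decreasing sequence of finite index subgroups of $SL_2(\Z)$ with trivial intersection, the maximal index can vanish on a class that rational homology detects at all scales.
\end{abstract}
\maketitle
\begin{flushleft}{\it Keywords: Baum-Connes Conjecture, Box Spaces, Coarse Novikov Conjecture, Expanders, Maximal Roe Algebras}
\end{flushleft}
\tableofcontents

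\section{Introduction}
This paper is about the maximal coarse assembly map for families of finite graphs. Higher indices of elliptic operators on a noncompact space lie in the K-theory of its Roe algebra \cite{roe}, and the coarse assembly map compares this group with a homology group. The map is bijective for spaces of bounded geometry that embed coarsely into Hilbert space \cite{yu}, but it is not onto for certain expanders \cite{hls}. Its maximal version was introduced in \cite{gwy}.

Oyono-Oyono and Yu \cite{ooy} studied the box space $\coprod\Ga/\Ga_n$ of a decreasing sequence of finite index normal subgroups with trivial intersection. They identified its maximal assembly map, up to a copy of $\Z$, with an assembly map for $\Ga$ with coefficients. It is therefore an isomorphism if $\Ga$ satisfies the strong Baum-Connes conjecture, and it is injective if $\Ga$ embeds coarsely into Hilbert space. Isomorphism was later proved for graphs of large girth \cite{wy}, for spaces with a fibred coarse embedding into Hilbert space \cite{cwy}, and for coarse fibrations over such spaces whose fibres have property A \cite{gwz}. In the other direction, two recent preprints \cite{oai1,oai2} give families of graphs whose usual and maximal assembly maps are not rationally injective.

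\smallskip
Our first purpose is to free the result of \cite{ooy} from the choice of one group. We say that a family of graphs is modelled on $\Ga$ at scale $r$ if, as far as distances up to $r$ are concerned, it is a retract of a family of finite $\Ga$-sets (definition \ref{def-model}). We prove in theorem \ref{thm-main} that the maximal coarse assembly map is injective, or onto, as soon as there is at each scale a model whose assembly map has that property. The groups at different scales need not be related, and no constant has to be uniform in the scale.

This gives new expanders for which the maximal conjecture holds. We construct one that is modelled on free groups and satisfies the hypotheses of neither \cite{cwy} nor \cite{gwz}. Its maximal assembly map is an isomorphism, although its usual assembly map is not rationally injective (theorem \ref{thm-red} and proposition \ref{prop-nofib}). We know of no earlier space shown to have both properties.

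It is then natural to ask whether models are needed at all for the coset spaces of a group as good as $SL_2(\Z)$, that is, whether normality is superfluous in \cite{ooy}. We show in theorem \ref{thm-max} that without it even injectivity fails. The failure is stronger than the one in \cite{oai2}, where the kernel class is detected by showing that the orders of its components are unbounded. This left open the injectivity of the maximal index on classes seen by rational homology. Our class has a non-zero Chern character at every scale, on all but finitely many components.

One question is not settled here. We do not know whether injectivity can fail for a sequence of \emph{normal} subgroups of some residually finite group.

\smallskip
Several ideas are borrowed. Lifting operators of small propagation is the method of \cite{gwy,ooy,wy}, and the good behaviour of maximal crossed products under limits of groups is used in \cite{bel}. The disc with growing expander fibres and the averaging over these fibres in section \ref{sec-red} come from \cite{oai1}. We change the gluing so as to obtain free models. The tower with two ends, the use of a Kazhdan projection and the sliding argument in section \ref{sec-max} come from \cite{oai2}. The new ingredients there are the group of lemma \ref{lem-group} and the passage to a sequence of subgroups.

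The paper is organised as follows. Sections \ref{sec-roe} and \ref{sec-bc} give one index formula that describes both the coarse assembly map and the assembly map of a group. In section \ref{sec-model} we introduce models and prove the main theorem. Section \ref{sec-red} constructs the new expander, and section \ref{sec-max} deals with non-normal subgroups. Statements of \cite{ooy} are numbered as in its arXiv version.

\section{K-theory for maximal Roe algebras}\label{sec-roe}
\subsection{Families of finite graphs}
A \emph{family} is a sequence $(X_n)$ of finite connected graphs with uniformly bounded degrees. We give $X=\coprod X_n$ a metric that extends the graph metrics and satisfies $d(X_n,X_m)>n+m+3$ for $n\neq m$. The family is an \emph{expander} if $|X_n|\to\infty$ and the Laplacians have a uniform spectral gap.

Let $H$ be a separable infinite dimensional Hilbert space. The bounded operators on $\ell^2(X)\ts H$ with finite propagation and compact entries form a $*$-algebra. Its norm closure is $C^*(X)$ and its enveloping $C^*$-algebra is $C^*_{\max}(X)$. With $P_s(X)$ the Rips complex, set $KX_*(X)=\lim_sK_*(P_s(X))$. The assembly maps are
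$$\mu_X:KX_*(X)\to K_*(C^*(X)),\qquad \mu_{X,\max}:KX_*(X)\to K_*(C^*_{\max}(X)).$$
Both are natural for coarse maps \cite[Section 2.3]{ooy}.

We shall mostly work at infinity. Let $D[X]$ be the algebra of sequences $T_n\in\L(\ell^2(X_n)\ts H)$ with uniformly bounded norm and propagation, modulo the sequences that are eventually zero. Let $A[X]$ be the ideal of sequences with compact entries.

\begin{lemma}\label{lem-match}
For every $s$ there is an integer $N_s$ such that each $T\in D[X]$ of propagation at most $s$ is a sum of $N_s$ elements $T_j$ of propagation at most $s$, with $T_j^*T_j$ diagonal and $\|T_j\|\leq\|T\|$.
\end{lemma}
\begin{proof}
The pairs $(x,y)$ with $d(x,y)\leq s$ are the edges of a bipartite graph of bounded degree. Split them into $N_s$ matchings, and let $T_j$ keep the entries of $T$ in the $j$-th matching.
\end{proof}

By the lemma, $D[X]$ and $A[X]$ have enveloping $C^*$-algebras $\D(X)$ and $\A(X)$, and every non-degenerate representation of $A[X]$ extends to $D[X]$. So $\A(X)$ is an ideal of $\D(X)$. By the universal property, $\A(X)=C^*_{\max}(X)/\K(\ell^2(X)\ts H)$.

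We regard any separable Hilbert space graded by the points of $X_n$ as a subspace of $\ell^2(X_n)\ts H$. The choice of embedding does not matter, since conjugating a homomorphism by a partial isometry of $D[X]$ whose initial space contains its support does not change the induced map in K-theory. Set
$$KX^\infty_*(X)=\lim_s\ \prod_nK_*(P_s(X_n))\Big/\bigoplus_nK_*(P_s(X_n)).$$

\begin{proposition}\label{prop-inf}
The map $\mu_{X,\max}$ induces a map $\mu^\infty_X:KX^\infty_*(X)\to K_*(\A(X))$, and the two maps have isomorphic kernels and isomorphic cokernels.
\end{proposition}
\begin{proof}
A class carried by finitely many $X_n$ becomes a multiple of the class of a point in a larger Rips complex. The map $K_0(\K)\to K_0(C^*_{\max}(X))$ is injective by \cite[Proposition 2.10]{ooy}, whose proof uses only that the $X_n$ are finite and move apart (see also \cite[Section 4]{cwy}). We obtain a commutative diagram with exact rows
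$$\begin{CD}
0@>>>K_*(\mathrm{pt})@>>>KX_*(X)@>>>KX_*^\infty(X)@>>>0\\
@.@VV\cong V@VVV@VVV\\
0@>>>K_*(\K)@>>>K_*(C^*_{\max}(X))@>>>K_*(\A(X))@>>>0,
\end{CD}$$
and the snake lemma applies.
\end{proof}

\subsection{An index formula}\label{sub-index}
Let $\A$ be an ideal in a $C^*$-algebra $\D$. Let $p\in\D$ be a projection and $F\in\D$ a self-adjoint element, with $[p,F]$ and $p(F^2-1)$ in $\A$. In the even case we also assume given a grading, for which $p$ is even and $F$ is odd. We write $\Ind(p,F)\in K_*(\A)$ for the class of the K-cycle $(p\A,pFp)$. It is natural for homomorphisms of pairs $(\D,\A)$.

In this section and the next, $M_n$ is a finite simplicial complex with vertex set $I_n$ and barycentric coordinates $t_i$. A class $\alpha_n\in K_*(M_n)$ is represented by a K-cycle $(H_n,F_n)$, with $C(M_n)$ acting unitally and $F_n$ a self-adjoint contraction. We set $\alpha=(\alpha_n)$ and $F=(F_n\ts1)$. Matrix units are denoted by $e_{ij}$.

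Suppose that each $i\in I_n$ carries a label $x_i\in X_n$, and that the labels of adjacent vertices are at distance at most $s$, independently of $n$. This defines simplicial maps $\kappa:M_n\to P_s(X_n)$ and operators
\begin{equation}\label{eq-pX}
p=\sum_{i,j}\sqrt{t_it_j}\ts e_{ij}\ts e_{x_ix_j}\quad\text{on }H_n\ts\ell^2(I_n)\ts\ell^2(X_n).
\end{equation}

\begin{lemma}\label{lem-indX}
We have $\mu_X^\infty(\kappa_*\alpha)=\Ind(p,F)$.
\end{lemma}
\begin{proof}
The isometry $V\xi=\sum_i\sqrt{t_i}\xi\ts\delta_i\ts\delta_{x_i}$ covers $\kappa$ and satisfies $VV^*=p$. The operator $V^*FV=\sum_i\sqrt{t_i}F_n\sqrt{t_i}$ is a compact perturbation of $F_n$ with uniformly bounded propagation. So $pFp=V(V^*FV)V^*$ is the operator whose index defines the assembly map.
\end{proof}

\section{The Baum-Connes assembly map}\label{sec-bc}
\subsection{The left hand side}
Let $\Ga$ be a finitely generated group with a left invariant word metric, and let $Z=\coprod Z_n$ be a union of finite $\Ga$-sets. We call $Z$ \emph{admissible} if every non-trivial element of finite order fixes only finitely many points of $Z$. This is automatic if $\Ga$ is torsion free. Set
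$$A_Z=\ell^\infty(Z,\K(H))/C_0(Z,\K(H)),$$
and define $D_Z$ in the same way with $\L(H)$. Then $A_Z\rtm\Ga$ is an ideal of $D_Z\rtm\Ga$. We write
$$\mu_{\Ga,Z}:K_*^\tp(\Ga,A_Z)=\lim_sKK_*^\Ga(P_s(\Ga),A_Z)\longrightarrow K_*(A_Z\rtm\Ga)$$
for the maximal assembly map.

\begin{proposition}\label{prop-lhs}
If $Z$ is admissible, there are isomorphisms, compatible with increasing $s$,
$$KK_*^\Ga(P_s(\Ga),A_Z)\cong\prod_nK_*(P_s(\Ga)\times_\Ga Z_n)\Big/\bigoplus_nK_*(P_s(\Ga)\times_\Ga Z_n).$$
\end{proposition}
\begin{proof}
By \cite[Proposition 3.4]{ooy}, the functor $KK_*^\Ga(P_s(\Ga),\cdot)$ commutes with products of stabilised $\Ga$-algebras. It also commutes with direct sums and is half exact. As in \cite[Proposition 4.4]{ooy}, the left hand side is therefore the product of the groups $KK_*^\Ga(P_s(\Ga),C(Z_n))$ modulo their sum.

An element fixing a point of $P_s(\Ga)$ has finite order and is conjugate into the ball of radius $s$. Hence $\Ga$ acts freely on $P_s(\Ga)\times Z_n$ for large $n$. Now apply to each orbit of $Z_n$ the induction isomorphism for its stabiliser, and then the isomorphism between the equivariant K-homology of a covering and the K-homology of its base \cite[Section 3.2 and Theorem 3.6]{ooy}.
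\end{proof}

\subsection{Labelled complexes}
From now on $Z$ is admissible. A \emph{$Z$-labelling} of $(M_n)$ consists of points $z_i\in Z_n$ for $i\in I_n$, and of elements $g_{ij}\in\Ga$ for $i,j$ in a common simplex. We require that
$$g_{ij}z_j=z_i,\qquad g_{ij}g_{jk}=g_{ik}\ \text{ on every simplex},\qquad |g_{ij}|\leq s,$$
with $s$ independent of $n$. A labelling defines maps $\kappa:M_n\to P_s(\Ga)\times_\Ga Z_n$, given on the open star of $i$ by $[\sum_jt_j\delta_{g_{ij}},z_i]$. It also defines a projection
\begin{equation}\label{eq-pZ}
p=\sum_{i,j}\sqrt{t_it_j}\ts e_{ij}\,1_{z_i}u_{g_{ij}}\in D_Z\rtm\Ga ,
\end{equation}
where the $u_g$ are the canonical unitaries and $H_n\ts\ell^2(I_n)$ is embedded in $H$. The coefficient of each $u_g$ has norm at most $1$, and $[p,F]\in A_Z\rtm\Ga$.

\begin{lemma}\label{lem-indZ}
We have $\mu_{\Ga,Z}(\kappa_*\alpha)=\Ind(p,F)$. Every element of $K^\tp_*(\Ga,A_Z)$ has the form $\kappa_*\alpha$.
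\end{lemma}
\begin{proof}
Let $\widetilde M_n$ be the complex with vertex set $\Ga\times I_n$ whose simplices are the sets $\{(gg_{ij},j):j\in\tau\}$, for $\tau$ a simplex of $M_n$, $i\in\tau$ and $g\in\Ga$. It is a $\Ga$-covering of $M_n$. The map $(g,i)\mapsto(\delta_g,gz_i)$ extends to an equivariant map $\widetilde M_n\to P_s(\Ga)\times Z_n$ lying over $\kappa$.

Consider the invariant projection
$$\tilde p=\sum_{g,i,j}\sqrt{t_it_j}\ts e_{(g,i),(gg_{ij},j)}\quad\text{on }H_n\ts\ell^2(\Ga\times I_n).$$
A function on $\widetilde M_n$ acts on the range of $\tilde p$, in the coordinate $(g,i)$, through its restriction to the star of that vertex. With the operator $\tilde pF_n\tilde p$, this is the usual lift of $\alpha_n$ to the covering. Indeed, passing to the quotient by $\Ga$ gives back $(H_n,\sum\sqrt{t_i}F_n\sqrt{t_i})$. Splitting the lift according to the value of $gz_i$ gives a cycle for $KK^\Ga_*(P_s(\Ga),C(Z_n))$, and the sequence of these cycles represents $\kappa_*\alpha$.

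Its image under assembly is obtained by completing the vectors with finite support in $g$ for the $A_Z\rtm\Ga$-valued inner product \cite[Section 3.1]{ooy}. Before cutting by $\tilde p$, this completion is the module $A_Z\rtm\Ga$, on which $\tilde p$ and $(F_n)$ act as $p$ and $F$. This proves the formula.

For the second assertion, let $n$ be large and let $M_n$ be the quotient by $\Ga$ of the second barycentric subdivision of $P_s(\Ga)\times Z_n$. Lift each vertex $i$ to a point $(\nu_i,z_i)$ with $e$ in the support of $\nu_i$. Let $g_{ij}$ be the element for which $(\nu_i,z_i)$ and $g_{ij}(\nu_j,z_j)$ span a lift of the edge $ij$. This is a $Z$-labelling. The map $\kappa$ moves each point within a simplex of the original complex, so it is linearly homotopic to the identity. We conclude by proposition \ref{prop-lhs}.
\end{proof}

\subsection{Compatibility with the coarse assembly map}
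Let $X$ be a family and let $f:Z_n\to X_n$ be maps such that
\begin{equation}\label{eq-lip}
\sup_{z\in Z}d(f(gz),f(z))<\infty\quad\text{for every }g\in\Ga.
\end{equation}
Grade $\ell^2(Z_n)\ts H$ over $X_n$ by $f$. The natural covariant representation on these spaces gives a homomorphism $\pi:D_Z\rtm\Ga\to\D(X)$, which maps $A_Z\rtm\Ga$ into $\A(X)$. By \eqref{eq-lip}, the formula
$$\bar f\Big[\sum_g\nu_g\delta_g,\,z\Big]=\sum_g\nu_g\delta_{f(g^{-1}z)}$$
defines maps $P_s(\Ga)\times_\Ga Z_n\to P_{s'}(X_n)$, with $s'$ independent of $n$. They induce $\bar f_*:K_*^\tp(\Ga,A_Z)\to KX_*^\infty(X)$.

\begin{proposition}\label{prop-comp}
We have $\pi_*\circ\mu_{\Ga,Z}=\mu_X^\infty\circ\bar f_*$.
\end{proposition}
\begin{proof}
Given a $Z$-labelling, set $x_i=f(z_i)$. The simplicial map defined by these labels is $\bar f\circ\kappa$. The map $\pi$ sends the projection \eqref{eq-pZ} to the projection \eqref{eq-pX}, up to conjugation by the partial isometry $\delta_i\ts\delta_{z_i}\mapsto\delta_i\ts\delta_{x_i}$. This partial isometry has propagation zero and commutes with $F$. Apply lemmas \ref{lem-indX} and \ref{lem-indZ}.
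\end{proof}

\section{Families modelled on groups}\label{sec-model}
\subsection{Models and lifting of operators}
\begin{definition}\label{def-model}
A model of a family $X$ at scale $r$ consists of a finitely generated group $\Ga$, an admissible $\Ga$-set $Z=\coprod Z_n$ and, for all large $n$, maps
$$f:Z_n\to X_n,\qquad\sigma:X_n\to Z_n,\qquad c:\{(x,y)\in X_n^2:d(x,y)\leq r\}\to\Ga$$
with the following properties.
\begin{enumerate}
\item The map $f$ satisfies \eqref{eq-lip}, and $\sup_xd(f\sigma(x),x)<\infty$.
\item The values of $c$ lie in a finite set independent of $n$.
\item We have $c(x,y)\sigma(y)=\sigma(x)$ and $c(x,y)c(y,w)=c(x,w)$ whenever the terms are defined.
\end{enumerate}
\end{definition}

Assume that $X$ has a model $(\Ga_r,Z_r,f,\sigma,c)$ at each scale $r\in\N$. Write $\A_r\subset\D_r$ for the two crossed products and $\pi_r$ for the homomorphism $\pi$. For $T\in D[X]$ of propagation at most $r$, set
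$$L_r(T)=\sum_{x,y}T_{xy}\ts e_{xy}\,1_{\sigma(x)}u_{c(x,y)}\in\D_r ,$$
where $H\ts\ell^2(X_n)$ is embedded in $H$.

\begin{lemma}\label{lem-lift}
The maps $L_r$ define a homomorphism $L:\D(X)\to\prod_r\D_r/\bigoplus_r\D_r$, which sends $\A(X)$ into $\prod_r\A_r/\bigoplus_r\A_r$. Moreover $\pi_rL_r(T)=V_rTV_r^*$ for an isometry $V_r$ of finite propagation.
\end{lemma}
\begin{proof}
By (iii), $L_r$ preserves adjoints, and $L_r(ST)=L_r(S)L_r(T)$ when the propagations of $S$ and $T$ add up to at most $r$. It is contractive on diagonal operators. So if $T$ has propagation at most $s\leq r/2$, lemma \ref{lem-match} gives $\|L_r(T)\|\leq N_s\|T\|$. This bound does not depend on the model. We thus get a $*$-homomorphism on $D[X]$, which extends to $\D(X)$ by the universal property.

For the last assertion, take $V_r(\xi\ts\delta_x)=\xi\ts\delta_x\ts\delta_{\sigma(x)}$. It has finite propagation by (i).
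\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm-main}
Let $X$ be a family. Assume that at every scale $X$ has a model $(\Ga,Z)$ for which $\mu_{\Ga,Z}$ is injective (respectively onto). Then $\mu_{X,\max}$ is injective (respectively onto).
\end{theorem}
\begin{proof}
By proposition \ref{prop-inf}, it suffices to consider $\mu_X^\infty$.

\emph{Surjectivity.} Let $k\in K_0(\A(X))$ be given by a projection $P$ in a matrix algebra over the unitalisation. Choose a self-adjoint matrix $P'$ over the unitalisation of $A[X]$, with the same scalar part, such that $\|P-P'\|<1/10$. By lemma \ref{lem-lift},
$$\limsup_r\|L_r(P')^2-L_r(P')\|\leq\|P'^2-P'\|<1/4.$$
For large $r$, functional calculus on $L_r(P')$ therefore gives a class $k_r\in K_0(\A_r)$. Since $\pi_rL_r$ is conjugation by $V_r$, we have $\pi_{r*}k_r=k$. In odd degree we get such a class in the same way, by approximating a unitary. Write $k_r=\mu_{\Ga_r,Z_r}(y)$. Then $k=\mu_X^\infty(\bar f_*y)$ by proposition \ref{prop-comp}.

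\emph{Injectivity.} Let $\alpha\in\prod_nK_*(P_s(X_n))$ satisfy $\mu_X^\infty(\alpha)=0$. Take $M_n=P_s(X_n)$, with each vertex as its own label, and let $p$ be the projection \eqref{eq-pX}. For $r\geq2s$, the formulas $z_x=\sigma(x)$ and $g_{xy}=c(x,y)$ give a $Z_r$-labelling of $M_n$. Set $y_r=\kappa_*\alpha\in K_*^\tp(\Ga_r,A_{Z_r})$.

The map $\bar f\circ\kappa$ is the simplicial map induced by $f\sigma$. By (i), it is linearly homotopic to the inclusion in a larger Rips complex. Hence $\bar f_*y_r=\alpha$ in $KX^\infty_*(X)$.

The projection \eqref{eq-pZ} of this labelling is $L_r(p)$, up to the isometry $\delta_x\mapsto\delta_x\ts\delta_x$. So lemma \ref{lem-indZ} gives
$$\mu_{\Ga_r,Z_r}(y_r)=\Ind(L_r(p),L_r(F)).$$
These classes are the components of the element $\Ind((L_rp)_r,(L_rF)_r)$ of $K_*(\prod_{r\geq 2s}\A_r)$. The image of this element modulo $\bigoplus\A_r$ is $L_*\Ind(p,F)=L_*\mu_X^\infty(\alpha)=0$. It therefore comes from $K_*(\bigoplus\A_r)=\bigoplus K_*(\A_r)$, and $\mu_{\Ga_r,Z_r}(y_r)=0$ for large $r$. Thus $y_r=0$, and so $\alpha=\bar f_*y_r=0$.
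\end{proof}

\subsection{Applications}
For groups satisfying the strong Baum-Connes conjecture, and in particular for groups with the Haagerup property, the maximal assembly map is bijective with any coefficients \cite{hk,tu}. For coarsely embeddable groups it is injective with any coefficients \cite{sty}.

\begin{corollary}\label{cor-main}
If $X$ is modelled at every scale on a group satisfying the strong Baum-Connes conjecture, then $\mu_{X,\max}$ is an isomorphism. If $X$ is modelled at every scale on a group that embeds coarsely into Hilbert space, then $\mu_{X,\max}$ is injective.
\end{corollary}

\begin{example}
Let $(\Ga_n)$ be finite index subgroups of $\Ga$ such that each $g\neq e$ fixes only finitely many points of $X=\coprod\Ga/\Ga_n$. Take $Z=X$ and $f=\sigma=\mathrm{id}$. For large $n$, let $c(x,y)$ be the unique element of length at most $r$ that sends $y$ to $x$. This is a model at scale $r$. Decreasing sequences of normal subgroups with trivial intersection are of this kind, so corollary \ref{cor-main} contains \cite[Corollary 4.18]{ooy}.
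\end{example}

For free groups the hypothesis can be stated in terms of graphs alone. Multiple edges are allowed in the next statement.

\begin{corollary}\label{cor-graph}
Assume that for every $\ell$ there are finite graphs $X_n'$ with uniformly bounded degrees such that, for all large $n$, the following hold with bounds independent of $n$.
\begin{enumerate}
\item There is a map $\rho:X_n\to X'_n$ that sends vertices to vertices and edges to edge paths of bounded length.
\item There is a Lipschitz map $f$ from the vertices of $X_n'$ to those of $X_n$, with $f\rho$ at bounded distance from the identity.
\item The map $\rho$ sends every simple cycle of length at most $\ell$ to a null-homotopic loop.
\end{enumerate}
Then $\mu_{X,\max}$ is an isomorphism.
\end{corollary}
\begin{proof}
Take $\ell=3r$. Split the edges of $X'_n$ into $m$ matchings, with $m$ independent of $n$. Let the generator $a_j$ of the free group of rank $m$ act on the vertex set $Z_n$ of $X_n'$ by the involution that the $j$-th matching defines. Orient each edge of that matching and label it $a_j$. An edge path then carries a group element, which depends only on its homotopy class and sends its origin to its end.

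Put $\sigma=\rho$. Let $c(x,y)$ be the element carried by the image of a path of length at most $r$ from $y$ to $x$. A closed path of length at most $3r$ is homotopic to a product of conjugates of simple cycles of length at most $3r$. So by (iii), $c$ is well defined and multiplicative. We have obtained a model at scale $r$ on a free group.
\end{proof}

\section{An expander whose usual assembly map is not injective}\label{sec-red}
\subsection{Construction}
Fix a free subgroup of finite index in $SL_2(\Z)$ and a basis of it. Let $Y_k$ be the Cayley graph of its image in $SL_2(\Z/3^k\Z)$. Then $Y_0$ is a point, $|Y_k|\leq|Y_{k+1}|\leq81|Y_k|$, and the girth of $Y_k$ tends to infinity. By Selberg's theorem $(Y_k)$ is an expander \cite{lub}. Let $d-4$ bound the degrees. Let $g_k$ be the largest integer $g\geq0$ with $d^{g+1}\leq|Y_k|/4$, or $0$ if there is none.

For $n\geq2$, let $\Delta_n$ be the square grid $\{0,\ldots,2n\}^2$ and $C_n$ its boundary cycle. The \emph{level} $k(u)$ of $u\in\Delta_n$ is its distance to $C_n$. Place over each $u$ a copy of $Y_{k(u)}$, called a \emph{fibre}.

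Now treat the edges $uv$ of $\Delta_n$ one after the other, and let $k=\min(k(u),k(v))$. Take the first $\lceil|Y_k|/2\rceil$ vertices of the fibre over $u$, in a fixed order. Join each in turn to a vertex over $v$ that has not yet been used for this edge, and that is at distance more than $g_k$ from it in the graph built so far. There are always at least $|Y_k|/4$ choices. Call the resulting graph $W_n$. It is connected, has degree at most $d$, and contains $C_n$.

We make one further choice, needed only in proposition \ref{prop-nofib}. The first edge treated in $\Delta_n$ joins two points of the same level $k<n$. There are countably many possible first matchings, and we arrange that each of them, for each $k$, occurs in some $W_n$.

Finally, take $m$ so large that $Y_m$ has girth more than $n$ and contains $|W_n|$ points at mutual distances more than $n$. Identify these points with the vertices of $W_n$, and add the edges of $W_n$ to $Y_m$. This gives a graph $X_n$, and $X=\coprod X_n$ is an expander.

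\begin{lemma}\label{lem-short}
For every $\ell$ there is a $K$ such that, for $n\geq\ell$, every simple cycle of $X_n$ of length at most $\ell$ lies in the part of $W_n$ of level at most $K$.
\end{lemma}
\begin{proof}
A simple cycle that uses an edge of $Y_m$ is longer than $n$. So the cycle lies in $W_n$. If it lies in one fibre $Y_k$, then $Y_k$ has girth at most $\ell$. Otherwise, the last of its matching edges to have been added was subject to a bound $g_k<\ell$. In both cases $k$ is bounded in terms of $\ell$. Since the level changes by at most one along an edge, the lemma follows.
\end{proof}

\subsection{The two assembly maps}
\begin{theorem}\label{thm-red}
For the expander $X$, the map $\mu_{X,\max}$ is an isomorphism, and the kernel of $\mu_X$ in degree one contains a copy of $\prod\Z/\bigoplus\Z$.
\end{theorem}
\begin{proof}
\emph{First step: the maximal map.} Fix $\ell$, take $K$ from lemma \ref{lem-short}, and let $n$ be large. Let $A$ be the subgraph of $W_n$ induced on the levels at most $K$. Let $\rho$ send the fibre over $u$, for $k(u)\leq K$, to a point of $C_n$ nearest to $u$. Let it fix the vertices outside $A$. This moves points by a bounded amount.

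The graph $X_n'$ has as vertices those of $C_n$ and those outside $A$. Its edges are those of $C_n$, together with one edge from $\rho(x)$ to $\rho(y)$ for each edge $xy$ of $X_n$ not in $A$. The degrees are bounded. Extend $\rho$ by sending each edge of $A$ to a shortest arc of $C_n$, which has length at most $2K+1$. A simple cycle of length at most $\ell$ goes to a loop in $C_n$ of length at most $(2K+1)\ell<8n$, which is null-homotopic. So corollary \ref{cor-graph} applies, with $f$ the inclusion.

\emph{Second step: the classes.} Let $i:C\to X$ and $j:C\to\Delta$ be the inclusions of families. For a sequence $(m_n)$ of integers, let $\beta=(m_n[C_n])\in KX_1(C)$.

For $\ell=3r$ and large $n$, the map $\rho$ extends to $P_r(X_n)\to X_n'$. Indeed, it kills the boundaries of triangles, and graphs are aspherical. The class $[C_n]$ has infinite order in $K_1(X_n')=H_1(X_n')$. So $i_*\beta\neq0$ unless $m_n$ is eventually zero, in which case $i_*\beta=0$.

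\emph{Third step: the usual index.} Let $\xi_u$ be the normalised constant function on the fibre over $u$. Define an isometry $V:\ell^2(\Delta)\ts H\to\ell^2(X)\ts H$ by $V(\delta_u\ts h)=\xi_u\ts h$. By the uniform spectral gap, $P=VV^*$ is a norm limit of finite propagation operators. Hence $VaV^*\in C^*(X)$ for $a\in\ell^\infty(\Delta,\K(H))$.

Let $S$ be the partial shift of the grids in one of the four directions, and let $O$ be the partial isometry given by the matchings in that direction. For adjacent $u,v$ in that direction we have $\langle\xi_u,O\xi_v\rangle\geq1/18$. So $VSV^*=bPOP$ for a bounded function $b$, and this is a multiplier of $C^*(X)$. The algebra $C^*(\Delta)$ is generated by the compact operators and the products of such $a$ with partial shifts. Therefore $T\mapsto VTV^*$ is a homomorphism $\Phi:C^*(\Delta)\to C^*(X)$.

The fibres over $C_n$ are points, so $\Phi_*j_*=i_*$ on $K_*(C^*(C))$. Each $C_n$ is null-homotopic in $P_2(\Delta_n)$, so $j_*\beta=0$. Consequently
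$$\mu_X(i_*\beta)=\Phi_*\mu_\Delta(j_*\beta)=0.\qedhere$$
\end{proof}

For box spaces, coarse embeddability of the group also gives injectivity of the usual assembly map \cite[Corollary 4.25]{ooy}. The theorem shows that this part of \cite{ooy} does not extend to models. We now check that $X$ is covered by neither \cite{cwy} nor \cite{gwz}. The case of \cite{cwy} corresponds to $\phi=\mathrm{id}$ below.

\begin{proposition}\label{prop-nofib}
There is no bornologous map $\phi:X\to E$ whose point preimages have property A uniformly, with $E$ a discrete space of bounded geometry that admits a fibred coarse embedding into Hilbert space.
\end{proposition}
\begin{proof}
Suppose that $\phi$ exists. Let it send adjacent vertices to points at distance at most $R$, and let $b\geq2$ bound the size of the $R$-balls of $E$. Write $N=|Y_k|$, and fix $\varepsilon<1/(8b^9)$.

We claim that for large $k$, every preimage of a point meets every fibre of level $k$ in a set $S$ of at most $\varepsilon N$ points. Otherwise, let $T$ be the compression to $S$ of the projection onto the constants on that fibre. Then $\|T\|\geq\varepsilon$, and $T$ is approximated by operators of bounded propagation, uniformly in $k$. Property A gives operator norm localisation \cite{sako}, and hence a unit vector $\xi$ with support of bounded size such that $\|T\xi\|\geq\varepsilon/4$. But $\|T\xi\|=O(N^{-1/2})$. This proves the claim, and the same proof works for any $\varepsilon>0$.

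Next, for some $k_0$ all the fibres of level $k_0$ are sent into one finite set $E_0$. If not, then for each $k$ some fibre of level $k$ is sent so far out that its image embeds into Hilbert space with the fixed control functions of the fibred embedding. The Poincar\'e inequality and bounded geometry then force a fixed proportion of this fibre to be sent to one point. This contradicts the claim.

For large $k$, a vertex of level $k$ is within distance $O(k^2)\leq N$ of level $k_0$. Following a spanning tree, we see that there are at most $|E_0|b^{2N}$ possibilities for the restriction of $\phi$ to a fibre of level $k$. Given its restrictions to two such fibres, the claim leaves at most $(b\varepsilon N)^{\lceil N/2\rceil}$ possibilities for the matching between them. At least $(N/4)^{\lceil N/2\rceil}$ first matchings of level $k$ occur in $X$. Hence
$$(N/4)^{\lceil N/2\rceil}\leq|E_0|^2b^{4N}(b\varepsilon N)^{\lceil N/2\rceil},$$
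which is false for large $N$.
\end{proof}

\section{The case of non-normal subgroups}\label{sec-max}
The aim of this section is to prove the following result.

\begin{theorem}\label{thm-max}
There is a decreasing sequence $(\Ga_n)$ of finite index subgroups of $SL_2(\Z)$ with trivial intersection, such that $X=\coprod SL_2(\Z)/\Ga_n$ is an expander, and there are an integer $s$ and classes $\alpha_n\in K_1(P_s(X_n))$ with the following properties.
\begin{enumerate}
\item For every $r\geq s$ and all large $n$, the Chern character of $\alpha_n$ is non-zero in $H_3(P_r(X_n);\Q)$.
\item For every sequence $(m_n)$ of integers, $\mu_{X,\max}((m_n\alpha_n)_n)=0$.
\end{enumerate}
In particular, the kernel of $\mu_{X,\max}$ contains a copy of $\prod\Z/\bigoplus\Z$.
\end{theorem}

\subsection{An extension with Kazhdan kernel}
Let $G\subset SL_6(\Z)\times SL_5(\Z)$ be the group of all pairs
$$\begin{pmatrix}1&x_1&a&\zeta\\0&1&0&x_2\\0&0&S&b\\0&0&0&1\end{pmatrix},\qquad
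\begin{pmatrix}S&b&b'\\0&1&x_3\\0&0&1\end{pmatrix}.$$
Here $S\in SL_3(\Z)$, $a$ is an integral row vector, $b$ and $b'$ are integral column vectors, and $x_1,x_2,x_3,\zeta\in\Z$. The map $x=(x_1,x_2,x_3):G\to\Z^3$ is a surjective homomorphism. Let $N$ be its kernel.

\begin{lemma}\label{lem-group}
The group $N$ has property (T). The cocycle $x_1(g)x_2(h)x_3(k)$ on $G$ is the coboundary of
$$\eta(g,h)=-\zeta(g)x_3(h)-a(g)b'(h).$$
\end{lemma}
\begin{proof}
Together with $S$, each of $a$, $b$ and $b'$ gives a subgroup of $N$ isomorphic to $\Z^3\rtimes SL_3(\Z)$, which has property (T). Every value of $\zeta$ is given by one commutator of the first two subgroups. So $N$ is a product of finitely many subgroups with property (T). Its affine isometric actions on Hilbert space thus have bounded orbits, and $N$ has property (T) \cite{bhv}.

Matrix multiplication gives
\begin{align*}
\zeta(gh)&=\zeta(g)+\zeta(h)+x_1(g)x_2(h)+a(g)b(h),\\
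a(gh)&=a(h)+a(g)S(h),\\
b'(hk)&=b'(h)+S(h)b'(k)+b(h)x_3(k).
\end{align*}
So the coboundary of $\zeta(g)x_3(h)$ is $-(x_1(g)x_2(h)+a(g)b(h))x_3(k)$, and that of $a(g)b'(h)$ is $a(g)b(h)x_3(k)$. Adding the two gives the formula.
\end{proof}

Fix a finite symmetric generating set of $G$ whose image in $\Z^3$ consists of $0$ and the vectors $\pm e_i$. Let $G_k$ be the congruence subgroup of level $2^k$. For $n\geq2$ and $0\leq k\leq n$, let $Q_{n,k}$ be the Cayley graph of $G/G_n(N\cap G_k)$, with edges given by left multiplication. Then
$$B_n:=Q_{n,0}=(\Z/2^n\Z)^3,\qquad Q_n:=Q_{n,n}=G/G_n .$$
The projections $Q_{n,k+1}\to Q_{n,k}$ are at most $2^{61}$-to-one.

We use new graphs $W_n$, built as follows. At each integer height $t\in[-2n,2n]$, put a copy of $Q_{n,k}$ with $k=\min(n,2n-|t|)$. Join consecutive layers along the projections, which are identities for heights in $[-n,n]$. This gives a family $W$. Let $i_\pm:B\to W$ be the inclusions of the two extreme layers.

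The standard triangulation of the $3$-torus is a subcomplex $T_n$ of $P_3(B_n)$. Let $\beta_n$ be its fundamental class in K-homology, and set
$$\alpha_n=i_{+*}\beta_n-i_{-*}\beta_n\in K_1(P_3(W_n)).$$
The Chern character of $\alpha_n$ is $i_{+*}[T_n]-i_{-*}[T_n]$.

\subsection{Detection in homology}
\begin{lemma}\label{lem-detect}
For every $r\geq3$ and large $n$, there is an ordered $3$-cocycle $\Omega$ on $P_r(W_n)$ that vanishes on the simplices $(u,u,u,u)$ and takes the value $\pm8^n$ on the Chern character of $\alpha_n$.
\end{lemma}
\begin{proof}
Take $n>3r$ so large that $G_n$ contains no non-trivial element of length at most $3r$. For $d(u,v)\leq r$, let $\xi(u,v)\in\Z^3$ be the shortest lift of the difference of the projections of $u$ and $v$ in $B_n$. This is a $1$-cocycle. So $\omega=\xi_1\cup\xi_2\cup\xi_3$ is a $3$-cocycle, with value $\pm8^n$ on each of the two tori.

Suppose that $u$ and $v$ also have heights in $[-r,r]$. Then there is a unique $g(u,v)\in G$ of length at most $r$ that carries the $Q_n$-coordinate of $v$ to that of $u$. These elements are multiplicative on triangles, and $x(g(u,v))=\xi(u,v)$. By lemma \ref{lem-group}, the cochain
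$$\tilde\eta(u,v,w)=\eta(g(u,v),g(v,w))$$
satisfies $\delta\tilde\eta=\omega$ on the simplices with heights in $[-r,r]$.

Let $\chi$ be the indicator function of the vertices of positive height. A simplex on which $\chi$ is not constant has its heights in $[-r,r]$. So
$$\Omega=\chi\cup\omega+\delta\chi\cup\tilde\eta$$
is well defined, and $\delta\Omega=\delta\chi\cup(\omega-\delta\tilde\eta)=0$. It equals $\omega$ on the upper torus and $0$ on the lower one.
\end{proof}

\subsection{Vanishing of the maximal index}
Let $q:Q\to B$ be the projection.

\begin{lemma}\label{lem-onto}
The map $q_*:K_*(\A(Q))\to K_*(\A(B))$ is onto.
\end{lemma}
\begin{proof}
Since $B$ is a box space of $\Z^3$, we have $\A(B)\cong A_B\rtimes\Z^3$ by \cite[Proposition 2.8]{ooy}. Let $e_N\in C^*_{\max}(N)$ be the Kazhdan projection, viewed as a multiplier of $A_Q\rtm G$. It commutes with each $u_g$, because $N$ is normal. It commutes with $a\circ q$ for $a\in A_B$, because $N$ fixes these functions. So
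$$au_{x(g)}\longmapsto\pi\big((a\circ q)u_ge_N\big)$$
defines a homomorphism $\theta:\A(B)\to\A(Q)$.

Grade $\ell^2(Q_n)\ts H$ over $B_n$ by $q$. Then $N$ acts by operators of propagation zero, and it is transitive on each fibre of $q$. On operators of propagation zero the maximal norm is the operator norm at infinity. Hence $e_N$ acts as the projection onto the functions that are constant on these fibres. The composition of $\theta$ with the map induced by $q$ is therefore conjugation by the isometry onto those functions. This isometry has propagation zero, so $q_*\theta_*=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{lem-slide}
The maps $i_{+*}q_*$ and $i_{-*}q_*$ from $K_*(\A(Q))$ to $K_*(\A(W))$ are equal.
\end{lemma}
\begin{proof}
Let $J_n$ be the set of heights. Grade $\ell^2(Q_n\times J_n)\ts H$ over $W_n$, by sending $(y,t)$ to the image of $y$ in the layer of height $t$. For subsets $J'_n\subset J_n$, the map $T\mapsto T\ts1_{J'_n}$ is a homomorphism $A[Q]\to A[W]$.

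The homomorphisms for $J_n\setminus\{2n\}$ and for $J_n\setminus\{-2n\}$ are conjugate by the shift in $t$, which has propagation one. So they agree in K-theory. Subtract from both the map given by $J_n\setminus\{-2n,2n\}$. What remains are the maps given by $\{-2n\}$ and by $\{2n\}$, which are $i_{-*}q_*$ and $i_{+*}q_*$.
\end{proof}

The two lemmas show that $i_{+*}=i_{-*}$ on $K_*(\A(B))$. By naturality, $\mu_W^\infty((m_n\alpha_n))=0$. Since $K_1(\K)=0$, we obtain
\begin{equation}\label{eq-zero}
\mu_{W,\max}((m_n\alpha_n)_n)=0.
\end{equation}

\subsection{Proof of theorem \ref{thm-max}}
Let $\Ga\subset SL_2(\Z)$ be a free subgroup of finite index, with basis $a_1,\ldots,a_m,b_1,b_2$. We take $m$ so large that the edges of every $W_n$ split into $m$ matchings. These define involutions $\tau_1,\ldots,\tau_m$ of $W_n$.

The group $\langle b_1,b_2\rangle$ is Zariski dense. By strong approximation and \cite{bgs}, it maps onto $SL_2(\Z/M\Z)$ for all square-free $M$ with only large prime factors, and the resulting Cayley graphs form an expander.

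Choose distinct large primes $\ell_n$ and let $Z_n=SL_2(\Z/\ell_n\Z)$. We may assume that its Cayley graph for $\Ga$ has girth more than $10n$, and that it contains $|W_n|+2$ points at mutual distances more than $10n$. Identify $|W_n|$ of these points with $W_n$, and call the other two $o_n$ and $o_n'$.

We modify the action of $a_j$ on $Z_n$. It now acts by $\tau_j$ on $W_n$ and fixes $o'_n$. Any other point $z$ goes to $a_jz$, unless $a_jz\in W_n\cup\{o'_n\}$, in which case it goes to $a_j^2z$. This is again a permutation. The actions of $b_1$ and $b_2$ are unchanged. Let $\Ga$ act diagonally on
$$X_n=Z_2\times\cdots\times Z_n .$$
The generators $b_1,b_2$ alone make this action transitive and make the Schreier graphs an expander.

Let $\Ga_n$ be the stabiliser of $(o_2,\ldots,o_n)$. These subgroups decrease. Words of length at most $n$ act on $o_n$ as they did before the modification, so the intersection of the $\Ga_n$ is trivial.

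The map $w\mapsto(o'_2,\ldots,o'_{n-1},w)$ embeds the graph $W_n$ in $X_n$. We still write $\alpha_n$ for the image class. Assertion (ii) follows from \eqref{eq-zero} by naturality.

For (i), the projection $X_n\to Z_n$ is $1$-Lipschitz, so it suffices to extend $\Omega$ to $P_r(Z_n)$. Take $n>3r$. Remove the edges of $W_n$ from the Schreier graph $Z_n$. The remaining edges have length at most $2$ in the original Cayley graph. So the balls of radius $n$ around the points $w\in W_n$ are disjoint and pairwise non-adjacent. Collapsing each ball to its centre defines a $1$-Lipschitz retraction $\rho$ of the $n$-neighbourhood of $W_n$ in $Z_n$ onto $W_n$.

Define the extension to be $\rho^*\Omega$ on the simplices contained in the $r$-neighbourhood of $W_n$, and $0$ on the others. A simplex of the $2r$-neighbourhood with a vertex outside the $r$-neighbourhood is sent by $\rho$ to one point, so $\rho^*\Omega$ vanishes on it. The extension is thus a cocycle, and (i) follows from lemma \ref{lem-detect}.

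Finally, the inclusions $\Ga/\Ga_n\subset SL_2(\Z)/\Ga_n$ are quasi-isometries with uniform constants. They therefore preserve expansion and, after increasing $s$, both assertions.\qed

\end{document}
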